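\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof of the Matroid Union Kernel\\ for Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Let $f$ be a coverage function of frequency at most $\mu$, to be maximized over the independent sets of a matroid. Sellier (2023) proved that a maximum weight independent set in the union of $\rho$ copies of the matroid, for the weights $f(\{v\})$, contains a $1-(\mu-1)/\rho$ approximate solution. That proof goes through a decomposition into Density-Balanced Subsets, the matroid partition theorem, and negatively correlated randomized rounding.

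    We give a short deterministic proof that uses only the matroid axioms. It consists of one exchange argument and one count along a greedy procedure. The same count gives the better ratio $\rho/(\rho+\mu-1)$, which is tight for all $\rho$ and $\mu$.
\end{abstract}

\section{Introduction}

\paragraph*{Overview} Suppose that we want to choose $k$ sets covering as much as possible of a universe. If every point lies in few sets, then a short list of the largest sets already contains a near-optimal choice~\cite{SF15,Man19}. Sellier~\cite{Sel23} showed that such a list, an \emph{approximate kernel}, also exists when the chosen sets must be independent in an arbitrary matroid. The kernel is easy to describe, but its analysis is long, largely because it has to prepare the ground for sampling a random independent set with suitable correlations. In this note we reprove the result (Theorem~\ref{thm:main}) without any sampling.

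\paragraph*{Sunflowers of Independent Sets} Our argument passes through the following object. (The matroid axioms are recalled in Section~\ref{sec:sunflowers}.)

\begin{definition}\label{def:sunflower}
    A \emph{$\rho$-sunflower} in a matroid is a list $(A; P_1,\dots,P_\rho)$ of pairwise disjoint, possibly empty, sets such that every $A \cup P_i$ is independent. We call $A$ the \emph{core} and the $P_i$ the \emph{petals}.
\end{definition}

The part of an optimal solution that lies in the kernel will be the core. We first find in the kernel $\rho$ petals, each as heavy as the missing part of the solution (Lemma~\ref{lem:sunflower}). A single petal may be a poor substitute for that part, since its elements may cover the same points as the core or as one another. We therefore merge the petals greedily, and bounded frequency limits the total overlap (Lemma~\ref{lem:merge}).

\paragraph*{Matroid-Constrained Maximum Coverage} An instance consists of a matroid $\M = (V,\I)$ of rank $k$, a finite universe $U$ of \emph{points} with weights $w : U \to \mathbb{R}_{\geq 0}$, and a set $U_v \subseteq U$ for each $v \in V$. For $S \subseteq V$ we write
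\[U(S) = \bigcup_{v \in S} U_v \qquad\text{and}\qquad f(S) = \sum_{u \in U(S)} w(u) = w(U(S)).\]
The task is to maximize $f$ over $\I$. We say that $v$ \emph{covers} the points of $U_v$, and that $f$ has \emph{frequency at most $\mu$} if no point is covered by more than $\mu$ elements of $V$. Throughout, $\mu$ and $\rho$ are positive integers.

\begin{definition}
    A set is independent in the \emph{matroid union} $\rho\M$ if it is a disjoint union of $\rho$ members of $\I$.
\end{definition}

For cardinality constraints, Skowron and Faliszewski~\cite{SF15} showed that the $O(\mu k/\varepsilon)$ largest sets contain a $1-\varepsilon$ approximate solution, by replacing the missing sets of an optimal solution one at a time. Manurangsi~\cite{Man19} treated weighted graphs ($\mu = 2$) by drawing the replacements at random. Huang and Sellier~\cite{HS23} proposed to take the kernel in a matroid union, and analyzed it for partition, laminar, and transversal matroids. Sellier~\cite{Sel23} then handled all matroids, with ratio $1-(\mu-1)/\rho$. Randomized branching algorithms for more general problems were later given in~\cite{IJL24,KSSU26}, but we know of no other proof of Sellier's kernel theorem. We prove it in the following stronger form.

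\begin{restatable}{theorem}{maintheorem}\label{thm:main}
    Let $\M = (V,\I)$ be a matroid, let $f$ be a coverage function on $V$ of frequency at most $\mu$, and let $V'$ be any maximum weight independent set in $\rho\M$ for the weights $f(\{v\})$. For every $O \in \I$ there is a set $S \subseteq V'$ with $S \in \I$ and
    \[f(S) \;\geq\; \frac{\rho}{\rho+\mu-1} \cdot f(O) \;\geq\; \left(1 - \frac{\mu-1}{\rho}\right) \cdot f(O).\]
\end{restatable}

The proof in~\cite{Sel23} develops a theory of densest subsets, builds the kernel as a chain of Density-Balanced Subsets in successive contractions, and shows with Edmonds' partition theorem~\cite{Edm65} that this is the greedy algorithm on $\rho\M$. It then samples from each link of the chain by the rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ10}. None of these steps is needed here, nor is the fact that $\rho\M$ is a matroid. Sections~\ref{sec:sunflowers} and~\ref{sec:coverage} contain the whole proof and rely on no outside result.

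Several of our ingredients are borrowed. Keeping the part of the optimum that lies in the kernel and replacing the rest is the strategy of~\cite{SF15,Man19,HS23,Sel23}. Proposition~\ref{prop:exchange} is the classical symmetric exchange property~\cite{Bru69}, and Lemma~\ref{lem:sunflower} is close in spirit to its version for sets~\cite{Gre73}. Merging independent sets by exchanges is the idea behind swap rounding~\cite{CVZ10}. Comparing each greedy step with one element of a competing independent set goes back to Fisher, Nemhauser, and Wolsey~\cite{FNW78}. Our contribution is to make this comparison with $\rho$ disjoint petals at once, so that they share the cost of the overlap.

In Appendix~\ref{sec:appendix} we show that the ratio $\rho/(\rho+\mu-1)$ is tight. We also recover there the approximation scheme of~\cite{Sel23}, using only the ordinary greedy algorithm in $\M$ to build the kernel.

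\begin{corollary}\label{cor:fptas}
    Let $\mu \geq 2$ and $0 < \varepsilon < 1$. Given oracles for $\I$ and $f$, a $1-\varepsilon$ approximate solution can be found deterministically in time $(\mu/\varepsilon)^{O(k)} \cdot |V|^{O(1)}$.
\end{corollary}

\section{Sunflowers of Independent Sets}\label{sec:sunflowers}

We write $X + x$ for $X \cup \{x\}$ and $X - x$ for $X \setminus \{x\}$. A \emph{matroid} $\M = (V,\I)$ consists of a finite set $V$ and a family $\I$ of \emph{independent} subsets such that:
\begin{enumerate}[(1)]
    \item the empty set is independent;
    \item subsets of independent sets are independent;
    \item whenever $X, Y \in \I$ and $|X| < |Y|$, some $y \in Y \setminus X$ has $X + y \in \I$.
\end{enumerate}
Applying (3) is called \emph{augmenting $X$ from $Y$}. We need one standard fact, whose proof we include for completeness.

\begin{proposition}[Symmetric exchange]\label{prop:exchange}
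    Let $I, J \in \I$ and $x \in I \setminus J$. If $J + x$ is dependent, then there is $y \in J \setminus I$ such that $I - x + y$ and $J - y + x$ are both independent.
\end{proposition}

\begin{proof}
    Take a minimal $K \subseteq J$ with $K + x$ dependent. Augment $K$ from $I$ to an independent set $L \subseteq K \cup I$ with $|L| \geq |I|$. Since $K + x$ is dependent, $x \notin L$. Augmenting $I - x$ from $L$ therefore gives $y \in K \setminus I$ with $I - x + y \in \I$. By minimality $K - y + x$ is independent, so we can augment it from $J$ up to size $|J|$. This never adds $y$, because $K + x$ is dependent, so the result is $J - y + x$.
\end{proof}

For weights $d : V \to \mathbb{R}_{\geq 0}$ and $X \subseteq V$, we put $d(X) = \sum_{v \in X} d(v)$.

\begin{lemma}\label{lem:sunflower}
    Let $V'$ be a maximum weight independent set in $\rho\M$ for weights $d \geq 0$, and let $O \in \I$. Then $V'$ contains a $\rho$-sunflower with core $O \cap V'$ in which every petal has weight at least $d(O \setminus V')$.
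\end{lemma}

\begin{proof}
    Partition $V'$ into independent sets $B_1,\dots,B_\rho$, and fix $i$. Then
    \begin{equation}\label{eq:local}
        \text{for } x \notin V', \text{ no independent subset of } B_i + x \text{ is heavier than } B_i,
    \end{equation}
    since putting such a subset in place of $B_i$ would improve $V'$.

    Start from $I = O$, and repeat the following as long as $I$ has an element $x \notin V'$.
    \begin{itemize}
        \item If $B_i + x$ is independent, then $d(x) = 0$ by~\eqref{eq:local}. Replace $I$ by $I - x$.
        \item Otherwise, Proposition~\ref{prop:exchange} gives $y \in B_i \setminus I$ with $I - x + y$ and $B_i - y + x$ independent. Then $d(y) \geq d(x)$ by~\eqref{eq:local}. Replace $I$ by $I - x + y$.
    \end{itemize}
    Each step keeps $I$ independent, does not decrease $d(I)$, and decreases $|I \setminus V'|$. Only elements outside $V'$ leave $I$, and only elements of $B_i$ enter. So we end with an independent set $(O \cap V') \cup P_i$, where $P_i \subseteq B_i \setminus O$ and $d(P_i) \geq d(O \setminus V')$. The sets $P_1,\dots,P_\rho$ are disjoint because $B_1,\dots,B_\rho$ are.
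\end{proof}

\section{Matroid-Constrained Maximum Coverage}\label{sec:coverage}

From now on $f$ has frequency at most $\mu$, and $d(v) = f(\{v\}) = w(U_v)$. Algorithm~\ref{algo:merge} turns a sunflower into a single independent set. In each round it moves the most useful petal element into the core, and makes room for it by deleting at most one element from each other petal.

\begin{algorithm}[h]
\caption{Merging a $\rho$-sunflower $(A; P_1,\dots,P_\rho)$}\label{algo:merge}
\begin{algorithmic}[1]
    \State $S \gets A$, and $Q_i \gets P_i$ for all $i$
    \While{some $Q_i$ is non-empty}
        \State choose $s \in Q_1 \cup \dots \cup Q_\rho$ maximizing the \emph{gain} $f(S+s) - f(S)$
        \State delete $s$ from its petal $Q_j$
        \For{each $i \neq j$ such that $(S + s) \cup Q_i$ is dependent}
            \State delete from $Q_i$ one element so that $(S+s) \cup Q_i$ becomes independent \label{line:delete}
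        \EndFor
        \State $S \gets S + s$
    \EndWhile
    \State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:merge}
    Let $(A; P_1,\dots,P_\rho)$ be a $\rho$-sunflower and let $P = P_1 \cup \dots \cup P_\rho$. Algorithm~\ref{algo:merge} returns an independent set $S \subseteq A \cup P$ with
    \[\rho \cdot f(A) + d(P) \;\leq\; (\rho + \mu - 1) \cdot f(S).\]
\end{lemma}

\begin{proof}
    If $(S; Q_1,\dots,Q_\rho)$ is a sunflower when a round starts, then $S + s$ is independent, and Proposition~\ref{prop:exchange} with $I = S + s$, $J = S \cup Q_i$, and $x = s$ provides the element of $J \setminus I = Q_i$ required in Line~\ref{line:delete}. Hence we still have a sunflower when the round ends. The petals shrink in every round, so the algorithm stops and returns an independent set, which we now denote by $S$.

    For $v \in P$, let $S_v \subseteq S$ be the core at the start of the round in which $v$ is deleted from its petal. Note that $v \notin S_v$. We split the points of $U_v$ according to whether $S_v$ covers them:
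    \begin{equation}\label{eq:split}
        d(P) \;=\; \sum_{v \in P} w\bigl(U_v \setminus U(S_v)\bigr) \;+\; \sum_{v \in P} w\bigl(U_v \cap U(S_v)\bigr).
    \end{equation}

    In the first sum, the term of $v$ equals $f(S_v + v) - f(S_v)$. By the greedy choice, this is at most the gain of the round that deletes $v$. Each round deletes at most $\rho$ elements, and the gains are non-negative with total $f(S) - f(A)$. So the first sum is at most $\rho \cdot (f(S) - f(A))$.

    The second sum involves only points $u \in U(S)$. Fix such a point. List $S$ in order of arrival, beginning with $A$, and let $x$ be the first element that covers $u$. If $u \in U_v \cap U(S_v)$, then $x \in S_v$, because $S_v$ is an initial segment of the list. Thus $v \neq x$, and $v$ is one of the at most $\mu - 1$ other elements covering $u$. So the second sum is at most $(\mu - 1) \cdot f(S)$.

    Substituting both bounds in~\eqref{eq:split} proves the lemma.
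\end{proof}

\maintheorem*

\begin{proof}
    Let $A = O \cap V'$. Take the sunflower given by Lemma~\ref{lem:sunflower}, let $P$ be the union of its petals, and let $S \subseteq V'$ be the independent set given by Lemma~\ref{lem:merge}. Since $f(O) \leq f(A) + d(O \setminus V')$, we get
    \[\rho \cdot f(O) \;\leq\; \rho \cdot f(A) + \rho \cdot d(O \setminus V') \;\leq\; \rho \cdot f(A) + d(P) \;\leq\; (\rho + \mu - 1) \cdot f(S).\]
    Finally, $\frac{\rho}{\rho+\mu-1} = 1 - \frac{\mu-1}{\rho+\mu-1} \geq 1 - \frac{\mu-1}{\rho}$.
\end{proof}

\appendix

\section{Tightness and Computation of the Kernel}\label{sec:appendix}

The proof of Theorem~\ref{thm:main} does not depend on this appendix.

\paragraph*{Example for a Partition Matroid} For $\mu = 1$ the ratio is $1$, so let $\mu \geq 2$. Split $V$ into the blocks $\{a\}$ and $C_j = \{v_{j,1},\dots,v_{j,\rho},o_j\}$ for $1 \leq j \leq \mu - 1$. A set is independent in $\M$ if it has at most one element in each block, and hence independent in $\rho\M$ if it has at most $\rho$. The points are $p_1,\dots,p_\rho$ and $q_1,\dots,q_{\mu-1}$, all of weight $1$, and
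\[U_a = \{p_1,\dots,p_\rho\}, \qquad U_{v_{j,i}} = \{p_i\}, \qquad U_{o_j} = \{q_j\}.\]
The frequency is $\mu$. All elements of the blocks $C_j$ have weight $1$, so $V' = V \setminus \{o_1,\dots,o_{\mu-1}\}$ is a maximum weight independent set in $\rho\M$. The whole of $V'$ covers only $\rho$ points, while the independent set $\{a,o_1,\dots,o_{\mu-1}\}$ covers $\rho + \mu - 1$. The ratio of Theorem~\ref{thm:main} is therefore attained. Breaking ties differently does not help in general: if the points $q_j$ are made slightly lighter, $V'$ becomes the only choice.

\paragraph*{Computing a Kernel} Lemma~\ref{lem:sunflower} uses the choice of $V'$ only through property~\eqref{eq:local}. That property can also be obtained by peeling off independent sets one after another, as in sparse connectivity certificates~\cite{NI92}.

\begin{proof}[Proof of Corollary~\ref{cor:fptas}]
    Let $\rho = \lceil (\mu-1)(1-\varepsilon)/\varepsilon \rceil$, so that $1 \leq \rho \leq \mu/\varepsilon$ and $\rho/(\rho+\mu-1) \geq 1 - \varepsilon$. For $i = 1,\dots,\rho$, let $B_i$ be an independent subset of $V \setminus (B_1 \cup \dots \cup B_{i-1})$ of maximum $d$-weight, which the greedy algorithm finds in polynomial time~\cite{Edm71}. Put $V' = B_1 \cup \dots \cup B_\rho$. Every $x \notin V'$ was available when $B_i$ was chosen, so~\eqref{eq:local} holds, and with it the conclusion of Theorem~\ref{thm:main}. Since $|V'| \leq \rho k$, there are at most $(e\rho)^k = (\mu/\varepsilon)^{O(k)}$ subsets of $V'$ of size at most $k$. We try them all and return the best independent one.
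\end{proof}

\end{document}
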